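\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\zz{{\bf Z}}
\def\qq{{\bf Q}}
\def\co{\colon\thinspace}
\def\calc{\mathcal{C}}
\def\calf{\mathcal{F}}
\def\calr{\mathcal{R}}
\def\calk{\mathcal{K}}
\def\cs{\mathop{\#}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{The stable 4--genus and the solvable filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Livingston asked whether a knot with stable 4--genus zero must have finite concordance order. The corresponding statement is true in the algebraic concordance group. We show that it is false in every quotient $\calc/\calf_r$, $r\ge 2.5$, of the concordance group by a term of the Cochran-Orr-Teichner filtration. For each $h\ge2$ we construct a subgroup $\zz^\infty\subset\calf_h$ that injects into $\calf_h/\calf_{h.5}$ and in which every element is congruent modulo $\calf_{h+1}$ to a knot of smooth 4--genus at most one. The question for $\calc$ itself is not settled here.
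\end{abstract}

\section{Summary.}

Livingston~\cite{liv} defined the stable 4--genus $g_{st}(K)=\lim_{n\to\infty}g_4(nK)/n$ and showed that it gives a seminorm on $\calc\otimes\qq$, where $\calc$ is the knot concordance group. The first question he asked is whether it is a norm: if $K$ has infinite order, must $g_4(nK)$ grow linearly?

The evidence for a positive answer is that obstructions to finite order have repeatedly been turned into genus bounds. For signatures this is classical. Casson-Gordon invariants give linear growth for the knots studied in~\cite{liv} and by Iltgen~\cite{il}. Cha~\cite{cha1} and Cha, Miller and Powell~\cite{cmp} obtained genus bounds from $L^2$--signatures. In the other direction, Piccirillo~\cite{pic} observed that certain satellite homomorphisms, if they exist, produce knots with $g_{st}=0$.

These obstructions are organized by the solvable filtration of Cochran, Orr and Teichner~\cite{cot1},
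$$\calc\supset\calf_0\supset\calf_{0.5}\supset\calf_1\supset\calf_{1.5}\supset\cdots.$$
The part of the 4--genus that can be seen in $\calc/\calf_r$ is
$$g_4^r(K)=\min\{\,g_4(J)\ |\ K\cs-J\in\calf_r\,\}.$$
It is the largest lower bound for $g_4$ that depends only on the class of $K$ modulo $\calf_r$. Since it is subadditive, \cite[Theorem 1]{liv} yields a seminorm $g_{st}^r(K)=\lim g_4^r(nK)/n$ on $(\calc/\calf_r)\otimes\qq$. For $r=0.5$ the quotient is the algebraic concordance group. There every element of infinite order has a nonzero signature~\cite{le}, so $g_{st}^{0.5}$ is a norm. One might hope to answer Livingston's question by extending this fact down the filtration. We show that the extension is false.

\begin{theorem}\label{main}
For each integer $h\ge2$ there is an infinite sequence of knots in $\calf_h$ such that every nontrivial linear combination $K$ of them has the following properties.
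\begin{enumerate}
\item $K\notin\calf_{h.5}$. In particular, $K$ has infinite order in the smooth and topological concordance groups.
\item Two band moves convert $K$ into a knot in $\calf_{h+1}$. In particular, $K$ is congruent modulo $\calf_{h+1}$ to a knot of smooth 4--genus at most one.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
For every $r\in\frac12\zz$ with $r\ge2.5$, the group $\calc/\calf_r$ contains a subgroup $\zz^\infty$ on which $g_4^r$ equals $1$ at every nonzero element. Thus $g^r_{st}$ is not a norm; it vanishes on an infinite dimensional subspace.
\end{corollary}

The corollary follows by taking $h$ with $r=h.5$ or $r=h+1$. It holds equally if $g_4$ is replaced by the topological 4--genus. We know of no earlier example of an element of infinite order in any $\calc/\calf_r$ whose multiples have bounded genus.

Theorem~\ref{main} falls short of a counterexample in $\calc$. We do not know whether $g_{st}$ vanishes on these knots, and the knots depend on $h$. What the theorem shows is that invariants of $\calc/\calf_{h+1}$ can prove that a knot has infinite order and yet be unable to prove that any multiple has 4--genus two.

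The knots are iterated satellites of the kind used by Cochran, Harvey and Leidy~\cite{chl1,chl2}, and part (1) is proved by their methods. The new point is part (2). Each summand of $K$ contributes a generator to the second order Alexander module. We choose the polynomials so that these generators, however many there are, span a cyclic module. A single band can then be used to move all of them deeper into the derived series.

Two older ideas lie behind this. Over simple noncommutative rings, large torsion modules often need very few generators; see Stafford~\cite{st}. For knotted 2--spheres, Miyazaki~\cite{mi} and Kanenobu~\cite{ka} showed that one relation can serve several summands at once when those summands are suitably coprime. In our examples the summands may all be equal.

\section{Algebraic preliminaries.}\label{algebra}

For each positive integer $c$, let
$$\Delta_c(t)=ct^2-(2c-1)t+c.$$
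These polynomials are symmetric, irreducible over $\qq$, and pairwise relatively prime in $\qq[t^{\pm1}]$. Note that $\Delta_1=t^2-t+1$ divides $t^6-1$.

In this section $\Gamma=A\rtimes\langle t\rangle$, where $A$ is an abelian group, written multiplicatively, and $t$ has infinite order. For $a\in A$ we write $a[j]=t^jat^{-j}$.

\begin{definition}
An element $a\in A$ is admissible if it is annihilated by $\Delta_c(t)$ for some positive multiple $c$ of $6$; that is,
$$a[j-1]^{c}\ a[j]^{1-2c}\ a[j+1]^{c}=1\quad\text{for all }j.$$
\end{definition}

\begin{lemma}\label{two}
Let $a$ be admissible, let $k$ be a field, and let $\chi\co A\to k^\times$ be a homomorphism. Then $\Delta_1(\chi(a[j]))=0$ for at most two integers $j$.
\end{lemma}

\begin{proof}
Set $x_j=\chi(a[j])$, and suppose that $\Delta_1(x_j)=0$ at $j_1<j_2<j_3$. For these three values $x_j^6=1$, so $x_{j_1}^c=x_{j_3}^c=1$. The relations $x_{j-1}^cx_j^{1-2c}x_{j+1}^c=1$ with $j_1<j<j_3$ therefore form a square homogeneous system in the $x_j$ with $j_1<j<j_3$. Its matrix of exponents, $T$, is congruent to the identity modulo $6$. Applying the adjugate of $T$ gives $x_{j_2}^{\det T}=1$. Since $\det T\equiv1$ modulo $6$, we get $x_{j_2}=1$. This is impossible, because $\Delta_1(1)=1$.
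\end{proof}

\begin{lemma}\label{sidon}
For each $n$ there are $f_1,\ldots,f_n\in\zz[t]$ with the following property. For every field $k$ and every set $I\subset\{1,\ldots,n\}\times\zz$ with at most $2n$ elements, the Laurent polynomials $t^{-j}f_i$, $(i,j)\in I$, are linearly independent over $k$.
\end{lemma}

\begin{proof}
Choose disjoint sets $B_1,\ldots,B_n$, each consisting of $2n$ powers of two, and let $f_i=\sum_{b\in B_i}t^b$. A nonzero integer is a difference of two powers of two in at most one way. Hence, for $(i,j)\ne(i',j')$, the sets $B_i-j$ and $B_{i'}-j'$ have at most one common point. It follows that each of our polynomials contains a monomial that occurs in none of the others, of which there are at most $2n-1$.
\end{proof}

\begin{theorem}\label{cyclic}
Let $N$ be a left $\zz\Gamma$--module generated by $z_1,\ldots,z_n$. Suppose that $\Delta_1(a_i)z_i=0$ for each $i$, where $a_i\in A$ is admissible. Then there is an element $z\in N$ such that $(t-1)z$ generates $N$.
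\end{theorem}

\begin{proof}
Let $z=\sum_if_i(t)z_i$, with the $f_i$ as in Lemma~\ref{sidon}, and let $Y$ be the quotient of $N$ by the submodule generated by $(t-1)z$. As a module over the commutative ring $\zz A$, $Y$ is generated by the elements $t^jz_i$, and $t^jz_i$ is annihilated by $\Delta_1(a_i[j])$.

Suppose that $Y\ne0$. Choose a maximal ideal $\mathfrak m\subset\zz A$ for which the localization $Y_{\mathfrak m}$ is nonzero, and put $k=\zz A/\mathfrak m$. By Lemma~\ref{two}, the set
$$I=\{(i,j)\ |\ \Delta_1(a_i[j])\in\mathfrak m\}$$
has at most $2n$ elements. If $(i,j)\notin I$, then $t^jz_i$ vanishes in $Y_{\mathfrak m}$. So $Y_{\mathfrak m}$ is finitely generated, and by Nakayama's lemma there is a nonzero $\zz A$--linear map $\lambda\co Y\to k$. The values $\lambda_{i,j}=\lambda(t^jz_i)$ vanish outside $I$ and are not all zero.

Now consider the Laurent polynomial
$$(t-1)\sum_{(i,j)\in I}\lambda_{i,j}\,t^{-j}f_i\ \in\ k[t^{\pm1}].$$
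Its coefficient of $t^{-m}$ is $\lambda(t^m(t-1)z)$, which is zero for every $m$. Cancelling the factor $t-1$, we contradict Lemma~\ref{sidon}.
\end{proof}

\noindent{\bf Note.} Some condition on $c$ is needed. Suppose that $A$ is a sum of $n$ copies of $\zz[t^{\pm1}]/(\Delta_1)$, with generators $a_i$. Then $t^6$ acts trivially on $A$, and $\Gamma$ has a 6--dimensional complex representation in which every $\Delta_1(a_i)$ is singular. Counting homomorphisms into it shows that $\bigoplus_i\zz\Gamma/\zz\Gamma\Delta_1(a_i)$ needs at least $n/6$ generators.

\section{Solvable knots and infection.}

We write $M(K)$ for the result of zero surgery on $K$, and $G^{(k)}$ for the derived series of a group $G$.

An {\it $h$--solution} for $K$ is a compact spin topological 4--manifold $V$ with boundary $M(K)$, satisfying two conditions. First, $H_1(M(K))\to H_1(V)$ is an isomorphism. Second, $H_2(V)$ has a basis represented by connected embedded surfaces $L_j,D_j$ with trivial normal bundles, whose fundamental groups map into $\pi_1(V)^{(h)}$, and which are disjoint except that $L_j$ meets $D_j$ transversely in one point. It is an {\it $h.5$--solution} if, in addition, each $\pi_1(L_j)$ maps into $\pi_1(V)^{(h+1)}$.

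The knots that have an $r$--solution form the subgroup $\calf_r$; see~\cite{cot1,chl1}. It contains all topologically slice knots and is closed under reversal and mirror image. The group $\calf_0$ consists of the knots with Arf invariant zero.

Let $\zeta=\zeta_1\cup\cdots\cup\zeta_n$ be an unlink in the complement of a knot or link $R$, and let $J=(J_1,\ldots,J_n)$ be knots. Replace a tubular neighborhood of each $\zeta_i$ by the exterior of $J_i$, matching the meridian of $J_i$ with the longitude of $\zeta_i$, and the longitude of $J_i$ with the meridian of $\zeta_i$. The resulting manifold is $S^3$, and $R$ becomes the {\it infection} $R(\zeta;J)$. The following lemma is standard; compare~\cite[Proposition 3.1]{cot2}.

\begin{lemma}\label{solv}
If $R$ is a slice knot, each $\zeta_i$ lies in $\pi_1(S^3-R)^{(p)}$, and each $J_i$ lies in $\calf_q$, with $p$ and $q$ integers, then $R(\zeta;J)\in\calf_{p+q}$.
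\end{lemma}

\begin{proof}
Let $W$ be the exterior of a slice disk for $R$, and let $V_i$ be a $q$--solution for $J_i$. Form $V$ by gluing the surgery solid torus of each $M(J_i)$ to a neighborhood of $\zeta_i\subset\partial W$. Then $\partial V=M(R(\zeta;J))$. The Mayer-Vietoris sequence gives $H_1(V)\cong H_1(W)$ and $H_2(V)\cong\bigoplus H_2(V_i)$. The intersection form is even and $H_1(V)$ is torsion free, so $V$ is spin.

The group $\pi_1(V_i)$ is generated by its commutator subgroup and a meridian, and that meridian maps into $\pi_1(V)^{(p)}$. By induction on $j$, the image of $\pi_1(V_i)$ lies in $\pi_1(V)^{(j)}$ for each $j\le p$. Thus the surfaces in the $V_i$ make $V$ a $(p+q)$--solution.
\end{proof}

A group is {\it PTFA} if it has a finite normal series with torsion free abelian quotients. We write $\rho(M,\phi)$ for the von Neumann $\rho$--invariant associated to a homomorphism $\phi$ defined on $\pi_1(M)$. We write $\rho_0(J)$ for the average of the Tristram-Levine signature function of $J$ over the circle. We will use the following published results.

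\begin{theorem}\label{quoted}
Let $\Gamma$ be a PTFA group.
\begin{enumerate}
\item \cite[Propositions 2.5 and 4.3]{cot1} The ring $\zz\Gamma$ has a skew field of fractions $\calk$. If $V$ is an $h$--solution and $\pi_1(V)\to\Gamma$ is nontrivial, then $\dim_\calk H_2(V;\calk)\le b_2(V)$.

\item \cite[Theorem 4.2]{cot1} If $\Gamma^{(h+1)}=1$ and $\phi\co\pi_1(M(K))\to\Gamma$ extends over an $h.5$--solution, then $\rho(M(K),\phi)=0$.

\item \cite[Proposition 3.2]{cot2}, \cite[Lemma 2.3]{chl1} Let $K=R(\zeta;J)$, and suppose that $\phi\co\pi_1(M(K))\to\Gamma$ has abelian image on the exterior of each $J_i$. Then $\phi$ induces $\phi'\co\pi_1(M(R))\to\Gamma$, and
$$\rho(M(K),\phi)=\rho(M(R),\phi')+\sum\rho_0(J_i),$$
the sum being over those $J_i$ whose meridian has nontrivial image.

\item \cite[Theorem 1.9]{cha2} There is a universal constant $C_0$ such that $|\rho(M(R),\phi)|\le C_0\operatorname{cr}(R)$ for every knot $R$ and every $\phi$, where $\operatorname{cr}$ is the crossing number.
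\end{enumerate}
\end{theorem}

\section{A family of satellite operators.}\label{family}

Let $W_c$ be a twist knot with Seifert matrix $\left(\begin{smallmatrix}1&1\\0&c\end{smallmatrix}\right)$; thus $W_1$ is a trefoil. Its Alexander module is $\zz[t^{\pm1}]/(\Delta_c)$. In the complement of the slice knot $R_c=W_c\cs-W_c$, choose a null homologous curve $\eta_c$ that represents a generator of the Alexander module of the first summand. After changing crossings of $\eta_c$ with itself, we may assume that $\eta_c$ is unknotted in $S^3$. Define
$$Q_c(J)=R_c(\eta_c;J).$$
If $J$ is slice, so is $Q_c(J)$. By Lemma~\ref{solv}, $Q_c$ carries $\calf_q$ into $\calf_{q+1}$.

\begin{lemma}\label{axis}
Let $X$ be the exterior of $Q_c(J)$, let $X'\subset X$ be the exterior of $J$, and let $\mu$ be the meridian of $J$.
\begin{enumerate}
\item The image of $\pi_1(X')$ lies in the commutator subgroup of $\pi_1(X)$.
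\item The class of $\mu$ in the Alexander module of $X$ is annihilated by $\Delta_c$.
\item The Blanchfield pairing of $\mu$ with itself is $u/\Delta_c$, where $\Delta_c$ does not divide $u$ in $\qq[t^{\pm1}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curve $\mu$ is null homologous in $X$ and normally generates $\pi_1(X')$, which gives (1). Infection along a null homologous curve preserves the Alexander module and the Blanchfield pairing~\cite{lm}, and $\mu$ corresponds to $\eta_c$. This gives (2). It also gives (3), since $\eta_c$ generates an orthogonal summand $\qq[t^{\pm1}]/(\Delta_c)$ of the rational Blanchfield pairing, which is nonsingular.
\end{proof}

Because $\Delta_c$ is symmetric, the lemma also holds for the corresponding submanifolds of the exterior of $-Q_c(J)$.

A composition $P$ of these operators is again a satellite operator. Thus $P(J)$ is the infection of the slice knot $P(U)$ by $J$, where $U$ is the unknot, along an unknotted curve called the {\it axis} of $P$. In a connected sum of such knots, the axes lie in disjoint balls and so form an unlink.

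\section{Two band moves.}\label{bands}

We first show that any relation of the form $tgt^{-1}g^{-1}=1$ can be imposed on the infection curves at the cost of two band moves. The cost does not depend on how often the relation is used.

\begin{lemma}\label{slide}
Let $R$ be a knot with group $\pi$ and meridian $t$, let $g\in\pi$, and let $\zeta$ be an unlink in the complement of $R$. Let $w_1,\ldots,w_n$ lie in the normal closure of $tgt^{-1}g^{-1}$. Then there is an unlink $\zeta'$ in the complement of $R$, with $\zeta_i'$ representing $w_i\zeta_i$, such that for every $J$ two oriented band moves convert $R(\zeta;J)$ into $R(\zeta';J)$.
\end{lemma}

\begin{proof}
Push a finger of $R$ along an arc that represents $g$ and misses $\zeta$, until its tip lies beside another strand of $R$ with the opposite orientation. There is then a ball $B$, disjoint from $\zeta$, that meets $R$ in two parallel, oppositely oriented arcs. The equator $\gamma\subset\partial B$ that encircles both arcs represents a conjugate of $(tgt^{-1}g^{-1})^{\pm1}$. Let $R'$ be the link obtained by the band move between the two arcs, performed very near the center of $B$. The equatorial disk bounded by $\gamma$ is disjoint from $R'$.

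Replace a component $\zeta_i$ by its band sum with $\gamma$, using a band whose interior misses $R\cup B\cup\zeta$. The band and the orientation of $\gamma$ can be chosen so that $\zeta_i$ is multiplied by any prescribed conjugate of $\gamma^{\pm1}$ in $\pi$. In the complement of $R'$, on the other hand, this operation is an isotopy of $\zeta$ across the equatorial disk. Now shrink $B$ slightly and repeat. After finitely many steps we reach a link $\zeta'$ that represents the required elements and is isotopic to $\zeta$ in $S^3-R'$. In particular, $\zeta'$ is an unlink.

The band move is supported away from both $\zeta$ and $\zeta'$. It converts $R(\zeta;J)$ into $R'(\zeta;J)$, and $R(\zeta';J)$ into $R'(\zeta';J)$. These last two links are isotopic.
\end{proof}

\begin{theorem}\label{upper}
Let $c_1,\ldots,c_n$ be positive multiples of $6$, not necessarily distinct, and let $J_1,\ldots,J_n\in\calf_q$, with $q$ an integer. For any choice of signs, the knot
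$$K=\pm Q_{c_1}(Q_1(J_1))\ \cs\ \cdots\ \cs\ \pm Q_{c_n}(Q_1(J_n))$$
lies in $\calf_{q+2}$, and two band moves convert it into a knot $S\in\calf_{q+3}$. Consequently $g_4(K\cs-S)\le1$.
\end{theorem}

\begin{proof}
Let $R$ be the slice knot obtained by replacing each $J_i$ by the unknot, and let $\zeta_i$ be the axis in the $i$th summand. After reversing or mirroring some of the $J_i$, we have $K=R(\zeta;J)$. Let $\pi$ be the group of $R$ and let $t$ be a meridian. Put
$$A=\pi^{(1)}/\pi^{(2)},\qquad\Gamma=\pi/\pi^{(2)}=A\rtimes\langle t\rangle.$$
Conjugation makes $\pi^{(2)}/\pi^{(3)}$ a left $\zz\Gamma$--module.

The exterior of the $i$th summand of $R$ contains the exterior $E_i$ of its companion $Q_1(U)$, and $\zeta_i\subset E_i$. Join $E_i$ to the base point by a path. By Lemma~\ref{axis}(1), $\pi_1(E_i)$ maps into $\pi^{(1)}$. By Lemma~\ref{axis}(2), applied to $Q_{c_i}$, the meridian of $E_i$ represents an element $a_i\in A$ annihilated by $\Delta_{c_i}$. Thus $a_i$ is admissible.

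The curve $\zeta_i$ lies in $\pi_1(E_i)^{(1)}$, hence in $\pi^{(2)}$, and Lemma~\ref{solv} gives $K\in\calf_{q+2}$. Let $z_i$ be the class of $\zeta_i$ in $\pi^{(2)}/\pi^{(3)}$. In the Alexander module $\pi_1(E_i)^{(1)}/\pi_1(E_i)^{(2)}$, the class of $\zeta_i$ is annihilated by $\Delta_1$, where the variable acts as conjugation by the meridian of $E_i$. Mapping this relation into $\pi^{(2)}/\pi^{(3)}$ gives
$$\Delta_1(a_i)z_i=0.$$

By Theorem~\ref{cyclic}, the submodule spanned by $z_1,\ldots,z_n$ is generated by a single element $(t-1)z$. Choose $g\in\pi^{(2)}$ representing $z$, so that $tgt^{-1}g^{-1}$ represents $(t-1)z$. For each $i$ there is then an element $w_i$ in the normal closure of $tgt^{-1}g^{-1}$ with $w_i\zeta_i\in\pi^{(3)}$.

Lemma~\ref{slide} now converts $K$ into $S=R(\zeta';J)$, where every $\zeta_i'$ lies in $\pi^{(3)}$. By Lemma~\ref{solv}, $S\in\calf_{q+3}$. The two band moves trace out a smooth genus one cobordism from $K$ to $S$.
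\end{proof}

\section{Infinite order. Cochran-Orr-Teichner bounds.}

Fix $h\ge2$. For each positive multiple $c$ of $6$, let $P_c=Q_c\circ Q_1^{h-1}$ and let $m_c=\operatorname{cr}(P_c(U))$. The trefoil has $\rho_0\neq0$, so we can choose $T_c$, a connected sum of an even number of right handed trefoils, with
$$|\rho_0(T_c)|>2^c\,C_0\,m_c.$$
The knots of Theorem~\ref{main} are
$$K_c=P_c(T_c),\qquad c=6,12,18,\ldots.$$
Since $T_c\in\calf_0$, we have $Q_1^{h-2}(T_c)\in\calf_{h-2}$. Theorem~\ref{upper}, with $q=h-2$, shows that each $K_c$ lies in $\calf_h$ and proves Theorem~\ref{main}(2).

For part (1) we need a form of the higher order Blanchfield duality of~\cite{cot1,chl1}. The case that we use has a short direct proof.

\begin{lemma}\label{link}
Let $V$ be an $h$--solution, and let $\phi\co\pi_1(V)\to\Gamma$ be a surjection onto a PTFA group with $\Gamma^{(h)}=1$. Let $\calr$ be a ring with $\zz\Gamma\subset\calr\subset\calk$ that is closed under the involution. Let $X\subset\partial V$ be a knot exterior such that $\phi(\pi_1(X))$ is infinite cyclic, generated by the image $s$ of the meridian. Let $\eta\subset X$ be a null homologous curve whose class in the Alexander module of $X$ is annihilated by $\Delta$ and has Blanchfield self-pairing $u/\Delta$. If $\eta$ is trivial in $H_1(V;\calr)$, then $u(s)\in\Delta(s)\calr$.
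\end{lemma}

\begin{proof}
We work in the $\Gamma$--cover of $V$ with equivariant intersection numbers, taken to be linear in the first variable. The preimage of $X$ is a disjoint union of copies of its infinite cyclic cover. In one of them, choose lifts $\tilde\eta$ and $\tilde\eta'$ of $\eta$ and of a parallel curve, lying side by side, and a 2--chain $C$ with $\partial C=\Delta(s)\tilde\eta$. By the definition of the Blanchfield pairing, after changing $u$ by a multiple of $\Delta$ we may assume that $C\cdot\tilde\eta'=u(s)$.

By hypothesis, $\tilde\eta$ and $\tilde\eta'$ bound 2--chains $E$ and $E'$ with coefficients in $\calr$. We take these to be products in a collar of the boundary. Push the cycle $Z=C-\Delta(s)E$ slightly into the collar. Then
$$Z\cdot E'=\pm u(s)-\Delta(s)(E\cdot E').$$

Since $\Gamma^{(h)}=1$, the surfaces $L_j$ and $D_j$ lift to the cover. For suitable lifts and orientations, $L_j\cdot D_j=D_j\cdot L_j=1$, and all other intersection numbers among them vanish. So they are independent in $H_2(V;\calk)$, and by Theorem~\ref{quoted}(1) they form a basis. Hence
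$$Z=\sum_j(Z\cdot D_j)L_j+(Z\cdot L_j)D_j\quad\text{in }H_2(V;\calk).$$
These surfaces miss the collar, and therefore miss $C$. So each coefficient in the sum lies in $\Delta(s)\calr$. It follows that $Z\cdot E'\in\Delta(s)\calr$, and thus $u(s)\in\Delta(s)\calr$.
\end{proof}

\begin{theorem}\label{lower}
No nontrivial linear combination $K=\cs_c\,n_cK_c$ lies in $\calf_{h.5}$.
\end{theorem}

\begin{proof}
Suppose that $V$ is an $h.5$--solution for $K$, and let $G=\pi_1(V)$. Choose an index $d$ for which $2^d|n_d|m_d$ is largest. Then $n_d\ne0$ and
\begin{equation}\label{choice}
\sum_c|n_c|m_c\le2^d|n_d|m_d.
\end{equation}

\smallskip
\noindent{\it The coefficient system.} As in~\cite{chl2}, we use a version of the derived series that is localized at a polynomial. Put $G_0=G$ and $G_1=G^{(1)}$. Given $G_k$ with $k\ge1$, let $\Gamma_k=G/G_k$ and define
$$G_{k+1}=\ker\big(G_k\to H_1(V;\zz\Gamma_k)\to H_1(V;\calr_k)\big).$$
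Here $\calr_1$ is the localization of $\qq\Gamma_1=\qq[t^{\pm1}]$ at the prime ideal $(\Delta_d)$, and $\calr_k=\qq\Gamma_k$ for $k\ge2$. Each $G_k$ is normal in $G$, and each $G_k/G_{k+1}$ is torsion free abelian. Thus $\Gamma_k$ is PTFA and $\Gamma_k^{(k)}=1$.

Each summand $\pm K_c$ of $K$ determines nested knot exteriors
$$M(K)\supset X_0\supset X_1\supset\cdots\supset X_h.$$
Up to orientation, $X_0$ is the exterior of $K_c$, and $X_k$ is the exterior of $Q_1^{h-k}(T_c)$ for $k\geq1$. Let $\mu_k$ be the meridian of $X_k$. By Lemma~\ref{axis}(1), $\pi_1(X_k)$ maps into $G_k$. Its image in $\Gamma_{k+1}$ is therefore abelian, and is generated by $\mu_k$.

\smallskip
\noindent{\it Summands with $c\ne d$.} The class of $\mu_1$ in $H_1(V;\calr_1)$ is annihilated by $\Delta_c$, which is a unit of $\calr_1$. So $\mu_1\in G_2$, and $\pi_1(X_1)$ maps into $G_2$. By Lemma~\ref{axis}(1), $\pi_1(X_h)$ maps into $G_{h+1}$.

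\smallskip
\noindent{\it Summands with $c=d$.} We claim that $\mu_k\notin G_{k+1}$ for $0\le k\le h$. This holds for $k=0$, since $\mu_0$ generates $H_1(V)$. Assume that it holds for some $k<h$. Then $\mu_k$ maps to an element $s$ of infinite order in $\Gamma_{k+1}$.

Suppose that $\mu_{k+1}\in G_{k+2}$. Apply Lemma~\ref{link} with $\Gamma=\Gamma_{k+1}$, $\calr=\calr_{k+1}$, $X=X_k$ and $\eta=\mu_{k+1}$. We obtain $u(s)\in\Delta(s)\calr_{k+1}$. Here $\Delta=\Delta_d$ if $k=0$ and $\Delta=\Delta_1$ otherwise, and by Lemma~\ref{axis}(3), $\Delta$ does not divide $u$ in $\qq[t^{\pm1}]$. For $k=0$ this contradicts the definition of $\calr_1$. For $k\ge1$, the subring $\qq[s^{\pm1}]$ is a direct summand of $\qq\Gamma_{k+1}$ as a left $\qq[s^{\pm1}]$--module. Projecting onto it shows that $\Delta$ divides $u$, again a contradiction. This proves the claim.

\smallskip
\noindent{\it The $\rho$--invariant.} Let $\phi\co\pi_1(M(K))\to\Gamma_{h+1}$ be the natural map. The knot $K$ is obtained from $R=\cs_c\,n_cP_c(U)$ by infection, and the inserted exteriors are the manifolds $X_h$. We have shown that $\phi$ has abelian image on each of them, and that this image is nontrivial exactly for the $|n_d|$ summands with $c=d$. Those summands all have the same sign. Parts (2) and (3) of Theorem~\ref{quoted} give
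$$0=\rho(M(K),\phi)=\rho(M(R),\phi')+n_d\,\rho_0(T_d).$$
The crossing number is subadditive, so Theorem~\ref{quoted}(4) and \eqref{choice} give
$$|n_d|\,|\rho_0(T_d)|\le C_0\sum_c|n_c|m_c\le2^d\,C_0\,m_d\,|n_d|.$$
This contradicts the choice of $T_d$.
\end{proof}

This proves Theorem~\ref{main}(1), and with it Corollary~\ref{cor}.

\section{Questions.}

\begin{enumerate}
\item Is $g_{st}(K_c)=0$, in either category? If so, the answer to Livingston's question is negative. If not, the linear growth of $g_4(nK_c)$ cannot be detected in $\calc/\calf_{h+1}$.\vskip.1in

\item Is there a single knot of infinite order in some $\calc/\calf_r$ for which $g_{st}^{r'}$ vanishes for every $r'$? The natural approach is to extend Theorem~\ref{cyclic} from $\pi/\pi^{(2)}$ to the larger solvable quotients of $\pi$. Our proof uses the commutativity of $\zz A$ in an essential way.\vskip.1in

\item Is $g_{st}^r$ a norm for $r=1$, $1.5$ or $2$? These are the only levels left between Levine's theorem and Corollary~\ref{cor}.
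\end{enumerate}

\end{document}
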